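\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Open Question}
\numberwithin{equation}{section}

\newcommand{\TV}{\mathrm{TV}}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\one}{\mathbf 1}

\title{Speed and total variation decay of random walks on groups:\\
sharpness of the square root bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a lazy symmetric random walk on a finitely generated group, with speed $L_n$. The total variation distance at time $n$ between the walks started from two neighbors is known to be at most $C\sqrt{L_n/n}$, while in the standard examples it is of order $L_n/n$ up to logarithms. We prove that the square root bound has the optimal exponent at every speed: for each $\beta\in[1/2,1)$ there is a group with speed $n^{\beta+o(1)}$ on which this distance is $n^{-(1-\beta)/2+o(1)}$. For $\beta=1/2$ the group can be taken solvable, with speed $O(\sqrt n\log n)$ and distance at least $cn^{-1/4}$. As a consequence, all possible decay exponents are determined when $\beta\ge 3/4$. Applications to the radius of almost invariance and to Shalom's property $H_{\rm FD}$ are given.
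\end{abstract}

\tableofcontents

\section{Introduction}

This paper determines how slowly a random walk on a group can forget its starting point, given its speed exponent.

The introduction describes the problem, the results and the constructions. Section~\ref{S:prelim} recalls the known inequalities and reduces the problem to two estimates for an orthogonal representation. These estimates are proved for a solvable group in Section~\ref{S:solvable}, and for groups of arbitrary speed exponent in Section~\ref{S:tree}. Section~\ref{S:cons} contains the consequences.

\subsection*{The total variation profile and the speed}

Let $G$ be an infinite finitely generated group. We call a probability measure $\mu$ on $G$ \emph{admissible} if it is symmetric, $\mu(e)>0$, and its support $S$ is a finite generating set. Let $X_n$ be the right random walk started at $e$, and let $\mu^n$ be its law. The \emph{speed}, \emph{entropy} and \emph{total variation profile} are
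\[
L_n=\E|X_n|,\qquad H_n=-\sum_g\mu^n(g)\log\mu^n(g),\qquad
\TV_n=\max_{s\in S}\|s\mu^n-\mu^n\|_{\TV}.
\]
Equivalently, $\TV_n$ is the best constant in the gradient estimate
\[
|P^nf(gs)-P^nf(g)|\le 2\,\TV_n\,\|f\|_\infty ,\qquad g\in G,\ s\in S,
\]
where $P$ is the Markov operator. It tends to zero exactly when bounded harmonic functions are constant \cite{KV}.

The entropy inequality of Erschler and Karlsson \cite{EK}, which also appears in \cite{BDKY} and in Ozawa's proof of Gromov's theorem \cite{Oz}, gives
\begin{equation}\label{eq:sqrt}
\TV_n\le C\sqrt{L_n/n}.
\end{equation}
This is the quantitative form of the fact that sublinear speed implies the Liouville property. In the other direction, $L_n\le\sum_{k<n}\TV_k$. Say that the walk has \emph{speed exponent} $\beta$ if $L_n=n^{\beta+o(1)}$, and \emph{profile exponent} $\kappa$ if $\TV_n=n^{-\kappa+o(1)}$. The two inequalities leave the window
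\begin{equation}\label{eq:window}
\frac{1-\beta}{2}\le\kappa\le 1-\beta .
\end{equation}

The standard examples lie at the right end of this window. Groups of polynomial growth and the lamplighter group $(\Z/2)\wr\Z$ have $\beta=\kappa=1/2$, and $\Z\wr\Z$ has $\beta=3/4$ and $\kappa=1/4$; see \cite{HL,Go}. Gournay \cite{Go} notes that the version of \eqref{eq:sqrt} with the entropy increment in place of $L_n/n$ is attained up to a logarithm on $\Z\wr\Z$. There, however, the speed is much larger than the entropy, and \eqref{eq:sqrt} gives only $n^{-1/8}$. Erschler \cite{Er} compares the related radius of almost invariance with $n/L_n$, and shows that on iterated wreath products it is smaller by at least a factor $\sqrt{\log n}$. We know of no earlier example in which $\TV_n$ exceeds $L_n/n$ by a power of $n$ while $\beta<1$. This leaves open whether the square root in \eqref{eq:sqrt} is needed, and whether $\beta$ determines $\kappa$.

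\subsection*{Main results}

We show that the left end of \eqref{eq:window} is attained for every $\beta<1$.

\begin{enumerate}
\item \underline{Sharpness at every speed} (Theorem~\ref{T:tree}): For every $\beta\in[1/2,1)$ there is a group with an admissible measure such that
\[
L_n=n^{\beta+o(1)},\qquad H_n=n^{\beta+o(1)},\qquad \TV_n=n^{-\frac{1-\beta}2+o(1)}.
\]

\item \underline{A solvable example} (Theorem~\ref{T:solvable}): There is a $3$-step solvable group on which a lazy simple random walk satisfies
\[
L_n\le C\sqrt n\log n,\qquad \TV_n\ge c\,n^{-1/4}.
\]

\item \underline{Joint exponents} (Theorem~\ref{T:joint}): Every pair $(\beta,\kappa)$ satisfying \eqref{eq:window}, with $1/2\le\beta<1$ and $\kappa\le1/4$, occurs. For $3/4\le\beta<1$ this is the whole window.

\item \underline{Almost invariance} (Corollary~\ref{C:radius}): The radius below which translations leave $\mu^n$ almost invariant can be $(n/L_n)^{1/2+o(1)}$.

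\item \underline{Property $H_{\rm FD}$} (Corollary~\ref{C:HFD}): The solvable group above does not have Shalom's property $H_{\rm FD}$.
\end{enumerate}

We do not determine which pairs with $\kappa>1/4$ occur; see Open Question~\ref{Q}.

\subsection*{Main examples}

On $\Z\wr\Z$ the lamp at the origin has size $n^{1/4}$ at time $n$, which is why $\TV_n\ge cn^{-1/4}$. The speed is large because a word has to set $\sqrt n$ such lamps one after another.

Our groups have a generator $\tau$ which changes \emph{all} coordinates at once, in directions selected by the other generators. A word can choose these directions well. By binary expansion, it reaches a typical position using only $O(\log n)$ choices. The random walk chooses them so evenly that the \emph{average} of the coordinates fluctuates very little, and this average remembers an initial step $\tau$.

In the solvable example the directions are selected by the lamplighter group acting over an irrational rotation, as in \cite{DFG}. For general $\beta$ they are selected by a group acting on a rooted tree with directed generators. Groups of that kind were used to prescribe entropy and speed by Brieussel \cite{Br} and by Amir and Vir\'ag \cite{AV}. Our level-by-level analysis and our use of effective resistances follow the approach of those papers. The isolation of a single section by a commutator in a perfect group is a classical device, see \cite{Se}.

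\subsection*{Conventions and notation}

The letters $c,C$ denote positive constants whose values may vary. They may depend on the group and on $\beta$, but not on the time $n$ or the level $k$. The total variation norm is half the $\ell^1$ norm, and $|\cdot|$ is the word length with respect to $S$. The uniform measure on a finite set $A$ is $u_A$.

\section{Preliminaries}\label{S:prelim}

\subsection{Known inequalities}

\begin{proposition}\label{P:known}
Let $\mu$ be an admissible measure on an infinite group. For $n\ge1$,
\begin{equation}\label{eq:chain}
n\,\TV_n^2\le CH_n,\qquad H_n\le CL_n,\qquad c\sqrt n\le L_n\le\sum_{k<n}\TV_k .
\end{equation}
In particular, if the two exponents exist, then $\beta\ge1/2$ and \eqref{eq:window} holds.
\end{proposition}

\begin{proof}
By \cite[Lemma 5.1]{EK}, $\TV_n^2\le C(H_{n+1}-H_n)$. The entropy increments are non-increasing \cite{KV}, which gives the first inequality. The second is the usual consequence of the exponential bound on the size of balls; see also \cite[Section 3]{Go}. The bound $L_n\ge c\sqrt n$ is proved in \cite{LeP}.

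The last inequality is a summation by parts, as in \cite{EK}. Since $\mu$ is symmetric,
\[
L_{n+1}-L_n=\frac12\sum_s\mu(s)\sum_g\bigl(\mu^n(g)-\mu^n(gs)\bigr)\bigl(|gs|-|g|\bigr).
\]
We have $\bigl||gs|-|g|\bigr|\le1$. Inversion preserves $\mu^n$ and exchanges left and right translations. Hence the right side is at most $\TV_n$.
\end{proof}

We will also use the telescoping bound
\begin{equation}\label{eq:tele}
\|g\mu^n-\mu^n\|_{\TV}\le|g|\,\TV_n .
\end{equation}

\subsection{Affine extensions}\label{SS:affine}

Let $\Gamma$ be a group generated by finite symmetric sets $S_1,\dots,S_d$, with $e\in S_1$. Let $\pi$ be an orthogonal representation of $\Gamma$ on a real Hilbert space, and let $v$ be a unit vector. Denote by $V$ the additive group generated by $\pi(\Gamma)v$, and set
\[
G=V\rtimes\Gamma,\qquad (x,\gamma)(x',\gamma')=(x+\pi(\gamma)x',\gamma\gamma'),\qquad \tau=(v,e).
\]
We identify $\gamma$ with $(0,\gamma)$. The measure
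\[
\mu=\frac1{d+1}\bigl(u_{S_1}+\dots+u_{S_d}+u_{\{\tau,\tau^{-1}\}}\bigr)
\]
is admissible. A step first chooses one of the $d+1$ sets, called its \emph{type}, and then a uniform element of that set. The walk has the form
\begin{equation}\label{eq:walk}
X_n=(x_n,Z_n),\qquad x_n=\sum_{t=1}^n\varepsilon_t\,\pi(Z_{t-1})v ,
\end{equation}
where $\varepsilon_t=\pm1$ if step $t$ is $\tau^{\pm1}$, and $\varepsilon_t=0$ otherwise. The variable $\varepsilon_t$ is symmetric and independent of the earlier steps.

Our lower bound for the profile is expressed through
\[
Q_n=\sum_{t=0}^{n-1}\E\langle\pi(Z_t)v,v\rangle^2\ \ge 1.
\]

\begin{lemma}\label{L:test}
For all $n,j\ge1$ we have $\|\tau^j\mu^n-\mu^n\|_{\TV}\ge1-8Q_n/j^2$. Consequently
\[
\TV_n\ge\frac1{10\sqrt{Q_n}}.
\]
\end{lemma}

\begin{proof}
Let $h(x,\gamma)=\langle x,v\rangle$. By \eqref{eq:walk}, $h(X_n)$ is a martingale and $\E h(X_n)^2\le Q_n$. Moreover $h(\tau^jg)=h(g)+j$. By Chebyshev's inequality, the set $\{h\ge j/2\}$ has measure at most $4Q_n/j^2$ under $\mu^n$, and at least $1-4Q_n/j^2$ under $\tau^j\mu^n$. This proves the first claim. For the second, take $j=\lceil4\sqrt{Q_n}\rceil\le5\sqrt{Q_n}$ and use \eqref{eq:tele}.
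\end{proof}

The upper bounds for the speed rest on the next observation.

\begin{lemma}\label{L:binary}
Let $x=\sum_{i=0}^I2^ix^{(i)}$, where each $x^{(i)}$ is a sum of at most $q$ vectors of the form $\pm\pi(\gamma)v$ with $|\gamma|\le\lambda$. Then
\[
|(x,e)|\le q\bigl(2^{I+1}+2(I+1)\lambda\bigr).
\]
\end{lemma}

\begin{proof}
The element $(\pm2^i\pi(\gamma)v,e)=\gamma\tau^{\pm2^i}\gamma^{-1}$ has length at most $2^i+2\lambda$. Sum over all the terms.
\end{proof}

\section{A solvable group with nearly diffusive speed}\label{S:solvable}

\subsection{Construction}

Let $\T=\R/\Z$ and $\alpha=(\sqrt5-1)/2$. Let $\chi$ equal $-1$ on the arc $[0,\alpha)$ and $1$ elsewhere, and put $\chi_j(\xi)=\chi(\xi-j\alpha)$. This function changes sign exactly at $j\alpha$ and $(j+1)\alpha$.

Let $\Gamma=(\Z/2)\wr\Z$. Its elements are pairs $(\omega,z)$, where $\omega\subset\Z$ is the finite set of lit lamps and $z\in\Z$ is the position. Let $a$ switch the lamp at the current position, and let $b$ move one step to the right. Define a representation on $L^2(\T)$ by
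\[
\pi(\omega,z)f(\xi)=\sigma_\omega(\xi)f(\xi-z\alpha),\qquad \sigma_\omega=\prod_{j\in\omega}\chi_j .
\]
We apply Section~\ref{SS:affine} with $v=1$, $S_1=\{e,a\}$ and $S_2=\{b,b^{-1}\}$. Then $\pi(\omega,z)v=\sigma_\omega$, and $\mu$ is uniform on $\{e,a,b^{\pm1},\tau^{\pm1}\}$. Since $\Gamma$ is metabelian, $G$ is solvable of derived length at most $3$. We write $Z_t=(\omega_t,z_t)$.

\begin{theorem}\label{T:solvable}
For this walk and all $n\ge2$,
\[
c\sqrt n\le L_n\le C\sqrt n\log n,\qquad
c\,n^{-1/4}\le\TV_n\le C\,n^{-1/4}\sqrt{\log n}.
\]
\end{theorem}

By Proposition~\ref{P:known} and Lemma~\ref{L:test}, the theorem follows from the next two lemmas.

\subsection{Speed and decorrelation}

\begin{lemma}
For $n\ge2$ we have $L_n\le C\sqrt n\log n$.
\end{lemma}

\begin{proof}
For $r\ge1$, let $\mathcal P_r$ be the partition of $\T$ into $2r+2$ half-open arcs by the points $j\alpha$, $-r\le j\le r+1$. A $\mathcal P_r$-measurable function with values $\pm1$ is determined up to sign by its set of jumps, which has even cardinality. Under symmetric difference, the pairs $\{j,j+1\}$ with $|j|\le r$ generate all even subsets of $\{-r,\dots,r+1\}$. Every such function is therefore $\pm\sigma_\omega$ for some $\omega\subset[-r,r]$. The element $(\omega,0)$ has length at most $7r$.

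Now let $r=\max(1,\max_{t\le n}|z_t|)$. Then $\E r\le C\sqrt n$ and $|Z_n|\le8r$. By \eqref{eq:walk}, the function $x_n$ is $\mathcal P_r$-measurable and integer valued, and all its values have the same parity. Write $x_n=\delta+2y$ with $\delta\in\{0,1\}$, and expand the positive and negative parts of $y$ in base two. We obtain $\mathcal P_r$-measurable sets $E_i^\pm$ such that
\[
x_n=\delta+\sum_{i=0}^I2^i\Bigl((1-2\cdot\one_{E_i^-})-(1-2\cdot\one_{E_i^+})\Bigr),
\qquad 2^I\le\max(1,\|x_n\|_\infty)\le n .
\]
Lemma~\ref{L:binary}, with $q=3$ and $\lambda=7r$, gives
\[
|X_n|\le C\bigl(\|x_n\|_\infty+r\log n\bigr).
\]
Finally, $x_n$ is constant on each of the $2n+2$ arcs of $\mathcal P_n$. For fixed $\xi$, the process $x_t(\xi)$ is a martingale with increments bounded by $1$. Azuma's inequality and a union bound give $\E\|x_n\|_\infty\le C\sqrt{n\log n}$.
\end{proof}

\begin{lemma}
For $n\ge1$ we have $Q_n\le C\sqrt n$.
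\end{lemma}

\begin{proof}
For $\xi,\xi'\in\T$, let $J=\{j:\chi_j(\xi)\ne\chi_j(\xi')\}$. Let $\zeta$ be the first time at which a step of type $S_1$ is taken from a position in $J$. Condition on the types and on the positions. The lamps at sites where a step of type $S_1$ has occurred are then independent fair bits, and the other lamps are off. Since $\sigma_\omega(\xi)\sigma_\omega(\xi')=(-1)^{|\omega\cap J|}$, we get
\[
\E\bigl[\sigma_{\omega_t}(\xi)\sigma_{\omega_t}(\xi')\bigr]=\Pp(\zeta>t),
\qquad\text{so that}\qquad
Q_n=\int_\T\int_\T\E\min(\zeta,n)\,d\xi\,d\xi'.
\]

By symmetry we may assume $\xi'=\xi+s$ with $0<s\le1/2$. Put $\delta=\min(s,1/4)$. If $j\alpha\in(\xi,\xi+\delta)$, then $(j+1)\alpha\in(\xi+1/2,\xi+1)$. In this case $\chi_j$ jumps exactly once in $(\xi,\xi']$, and hence $j\in J$.

Choose a Fibonacci number $q\in[3/\delta,6/\delta]$. There is $p$ coprime to $q$ with $|\alpha-p/q|<q^{-2}$. Thus, for any $j_0$, each point of $j_0\alpha+q^{-1}\Z$ is at distance less than $1/q$ from some $j\alpha$ with $j_0\le j<j_0+q$. One of these points $j\alpha$ lies in $(\xi,\xi+\delta)$. So the gaps of $J$ are at most $q\le12/s$.

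The position is a lazy simple random walk on $\Z$. From any site it therefore reaches $J$ in expected time at most $Cs^{-2}$. At each visit to $J$, the next step has type $S_1$ with probability $1/3$. Hence $\E\zeta\le Cs^{-2}$, and
\[
Q_n\le2\int_0^{1/2}\min(n,Cs^{-2})\,ds\le C\sqrt n .\qedhere
\]
\end{proof}

\section{Groups with an arbitrary speed exponent}\label{S:tree}

We fix $\beta\in[1/2,1)$ throughout this section.

\begin{theorem}\label{T:tree}
There is a finitely generated group with an admissible measure such that
\[
L_n=n^{\beta+o(1)},\qquad H_n=n^{\beta+o(1)},\qquad \TV_n=n^{-\frac{1-\beta}2+o(1)}.
\]
\end{theorem}

The proof is divided into several lemmas. The alphabets of the tree below grow slowly to infinity. This allows us to lose a constant factor at each level.

\subsection{Construction}

\paragraph{Alphabets.}
Let $D_\ell$ be the dihedral group of order $2\ell$. Its Cayley graph with respect to the two standard involutions is a cycle of length $2\ell$. For $k\ge1$, set
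\[
\ell_k=32+\lfloor k^{1/4}\rfloor,\qquad m_k=\lceil\ell_k^{2\beta-1}\rceil+1,\qquad
\Sigma_k=D_{\ell_k}\times D_{m_k}\times\Z/2 .
\]
Let $r_1,r_2$ and $r_1',r_2'$ be the standard involutions of the first two factors. The two subgroups
\[
\Delta_{k,i}=\langle r_i\rangle\times\langle r_i'\rangle\times\Z/2\simeq(\Z/2)^3,\qquad i=1,2,
\]
generate $\Sigma_k$.

Let $F$ be the alternating group on eight points, which is perfect. Identify $\Delta_{k,i}$ with these eight points. Identify each coset $x\Delta_{k,i}$ with $\Delta_{k,i}$ by choosing a representative. Letting $F$ act on all cosets simultaneously gives a right action of $F$ on $\Sigma_k$, which we call the \emph{$i$-th action}. It has two properties.
\begin{itemize}
\item A uniform element of $F$ sends $x$ to a uniform point of $x\Delta_{k,i}$.
\item Right translation by any $u\in\Delta_{k,i}$ is the action of an element of $F$. Indeed, for $u\ne e$ it induces the same product of four transpositions on each coset.
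\end{itemize}

Choose five distinct \emph{markers} $y_{k,1},y_{k,2},y_{k,3},y_{k,+},y_{k,-}\in\Sigma_k$. We require that the $D_{\ell_k}$-components of $y_{k,1},y_{k,2},y_{k,+},y_{k,-}$ are at mutual distance at least $\ell_k/3$ on the cycle.

\paragraph{The groups $\Gamma_k$.}
Let $\Omega_k=\prod_{j\ge k}\Sigma_j$. We consider permutations of $\Omega_k\times F$, acting on the right, of the form
\[
(\xi,q)\gamma=(\xi\gamma,\ q\,c(\gamma,\xi)),
\]
where $\xi\mapsto\xi\gamma$ is an automorphism of the rooted tree and $c(\gamma,\xi)\in F$. They satisfy $c(\gamma\gamma',\xi)=c(\gamma,\xi)c(\gamma',\xi\gamma)$. Let $\Gamma_k$ be generated by the following five finite groups.
\begin{itemize}
\item For $i=1,2$, the group $A_{k,i}=\{a_{k,i}(p):p\in F\}$. The element $a_{k,i}(p)$ applies $p$ to the first letter $\xi_k$ by the $i$-th action, and does nothing else.

\item The group $A_{k,3}=\{a_{k,3}(p):p\in F\}$. The element $a_{k,3}(p)$ fixes $\xi$, and $c(a_{k,3}(p),\xi)=p$.

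\item For each sign, the group $B_k^\pm=\{b_k^\pm(p_1,p_2,p_3,p_4):p_i\in F\}\simeq F^4$. Let $j\ge k$ be the first index with $\xi_j\ne y_{j,\pm}$. If $\xi_j=y_{j,i}$ with $i\in\{1,2\}$, the element applies $p_i$ to the letter $\xi_{j+1}$ by the $i$-th action. If $\xi_j=y_{j,3}$, it multiplies $q$ by $p_3$ when $j-k$ is even, and by $p_4$ when $j-k$ is odd. In all other cases it fixes $(\xi,q)$.
\end{itemize}
We say that these groups have types $1,2,3,+,-$. We denote by $|\cdot|_k$ the word length with respect to their union. Note that a generator changes at most one letter of a given sequence.

The \emph{section} $\gamma|_w$ at a finite word $w$ is defined by $(w\xi,q)\gamma=(w\gamma)\bigl((\xi,q)\gamma|_w\bigr)$. It satisfies $(\gamma\gamma')|_w=\gamma|_w\,\gamma'|_{w\gamma}$. The sections of the generators at one-letter words are as follows.
\begin{itemize}
\item The sections of $a_{k,1}(p)$ and $a_{k,2}(p)$ are trivial.
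\item All sections of $a_{k,3}(p)$ equal $a_{k+1,3}(p)$.
\item The element $b_k^\pm(p_1,p_2,p_3,p_4)$ has section $b_{k+1}^\pm(p_1,p_2,p_4,p_3)$ at $y_{k,\pm}$. It has section $a_{k+1,i}(p_i)$ at $y_{k,i}$ for $i=1,2,3$, and trivial sections elsewhere.
\end{itemize}
Put $\Gamma=\Gamma_1$ and $Y_k=\Sigma_1\times\dots\times\Sigma_k$. Sections of elements of $\Gamma$ at words of $Y_k$ belong to $\Gamma_{k+1}$.

\paragraph{The group $G$.}
Let $F$ act on the right on $\R^8$ by permuting coordinates. It is transitive on the set of \emph{roots} $e_i-e_j$, $i\ne j$, and the roots have sum zero. Scale the inner product so that roots have norm $1$, and fix a root $\rho$. Let $\nu$ be the uniform product measure on $\Omega_1$. The formula
\[
\pi(\gamma)f(\xi)=f(\xi\gamma)\,c(\gamma,\xi)^{-1}
\]
defines an orthogonal representation of $\Gamma$ on $L^2(\Omega_1,\nu;\R^8)$. Let $v$ be the constant function $\rho$. We define $(G,\mu)$ as in Section~\ref{SS:affine}, with the five generating subgroups of $\Gamma$ as the sets $S_i$. Each type of step has probability $1/6$.

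\paragraph{Scales.}
Set
\[
T_k=\prod_{j\le k}\ell_j^2,\qquad M_k=|Y_k|,\qquad T_0=M_0=1 .
\]
The size $|\Sigma_j|=8\ell_jm_j$ is comparable to $\ell_j^{2\beta}$. Since $\ell_j\to\infty$ and $\ell_j\le33j^{1/4}$, for every fixed $C$ we have
\[
C^k=T_k^{o(1)},\qquad \ell_{k+1}=T_k^{o(1)},\qquad M_k=T_k^{\beta+o(1)}.
\]
For large $n$, let $k_n$ be the least $k$ with $T_k\ge512^kn$, and put
\[
K=k_n+\lceil\log\log n\rceil .
\]
As $\ell_j^2\ge1024$, we have $K\le C\log n$. Also $|\Sigma_k|\le C\sqrt k$. Therefore, uniformly for $k_n\le k\le K$,
\begin{equation}\label{eq:scales}
T_k=n^{1+o(1)},\qquad M_k=n^{\beta+o(1)},\qquad C^K=n^{o(1)},\qquad \sum_{j\le K}|\Sigma_j|!=n^{o(1)}.
\end{equation}

\subsection{Word length in $\Gamma$}

\begin{lemma}\label{L:sweep}
There is $C_0\ge1$ such that the following holds for all integers $k,\lambda\ge1$.
\begin{enumerate}
\item[(a)] Let $\gamma_w\in\Gamma_{k+1}$, $w\in Y_k$, have length at most $\lambda$. There is $\gamma\in\Gamma$ which fixes $Y_k$ pointwise, has sections $\gamma_w$, and satisfies $|\gamma|_1\le C_0^kM_k\lambda$.
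\item[(b)] If all sections of $\gamma\in\Gamma$ at words of $Y_k$ have length at most $\lambda$, then
\[
|\gamma|_1\le C_0^kM_k\Bigl(\lambda+\sum_{j\le k}|\Sigma_j|!\Bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We work one level at a time. For $s\in\Gamma_{j+1}$ and $y\in\Sigma_j$, let $[s]_y$ be the permutation which fixes the first letter, has section $s$ at $y$, and has trivial sections elsewhere.

Let $i\in\{1,2,3\}$. Take $b\in B_j^+$ with $p$ in position $i$, and $b'\in B_j^-$ with $p'$ in position $i$, all other entries being trivial. The only letter at which both can have a nontrivial section is $y_{j,i}$. Their commutator is therefore $[a_{j+1,i}([p,p'])]_{y_{j,i}}$. Since $F$ is finite and perfect, every $[a_{j+1,i}(p)]_{y_{j,i}}$ is an element of $\Gamma_j$ of bounded length.

Multiply an element of $B_j^\pm$ by three such elements, so as to cancel its sections at $y_{j,1},y_{j,2},y_{j,3}$. This shows that $[s]_{y_{j,\pm}}$ has bounded length for every $s\in B_{j+1}^\pm$. Thus each generator $s$ of $\Gamma_{j+1}$ has a marker $y$ with $|[s]_y|_j\le C$.

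Let $R_g$ be right translation of the first letter by $g\in\Sigma_j$. Then $R_g[s]_yR_g^{-1}=[s]_{yg^{-1}}$. Choose a closed walk $e=g_0,g_1,\dots,g_N=e$ which visits all of $\Sigma_j$, has $N\le2|\Sigma_j|$, and has increments $u_i=g_{i-1}^{-1}g_i$ in $\Delta_{j,1}\cup\Delta_{j,2}$. Each $R_{u_i}$ is a generator of $\Gamma_j$. For $\delta_i\in\{e,[s]_y\}$,
\[
R_{u_1}\delta_1\cdots R_{u_N}\delta_N=\prod_{i=1}^NR_{g_i}\delta_iR_{g_i}^{-1}.
\]
Hence $\prod_{x\in E}[s]_x$ has length at most $C|\Sigma_j|$ for every $E\subset\Sigma_j$. The number of generators is bounded independently of $j$. It follows that
\begin{equation}\label{eq:onelevel}
\Bigl|\prod_{x\in\Sigma_j}[\gamma_x]_x\Bigr|_j\le C_0|\Sigma_j|\max_x|\gamma_x|_{j+1}.
\end{equation}
Iterating \eqref{eq:onelevel} proves (a).

Every $\gamma\in\Gamma_j$ is the product of $\prod_x[\gamma|_x]_x$ and an element of $\langle A_{j,1},A_{j,2}\rangle$. The latter group embeds in the symmetric group of $\Sigma_j$, so its elements have length at most $|\Sigma_j|!$. Therefore
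\[
|\gamma|_j\le C_0|\Sigma_j|\max_x\bigl|\gamma|_x\bigr|_{j+1}+|\Sigma_j|!,
\]
and iteration proves (b).
\end{proof}

\subsection{Sections of the random walk}

Let $s_t=Z_{t-1}^{-1}Z_t$. For $w\in Y_k$, the section $Z_t|_w$ is the product of the elements $s_i|_{wZ_{i-1}}$, $i\le t$. We assign to $s_t|_{wZ_{t-1}}$ a type $\theta_t^w\in\{0,1,2,3,+,-\}$, where type $0$ stands for the trivial group.

For the empty word, $\theta_t^w$ is the type of step $t$, with $0$ for the steps $\tau^{\pm1}$. For $x\in\Sigma_{k+1}$, let $\xi_t$ be the last letter of $(wx)Z_t$, and set
\[
\theta_t^{wx}=
\begin{cases}
3&\text{if }\theta_t^w=3,\\
\pm&\text{if }\theta_t^w=\pm\text{ and }\xi_{t-1}=y_{k+1,\pm},\\
i&\text{if }\theta_t^w\in\{+,-\}\text{ and }\xi_{t-1}=y_{k+1,i},\ i\in\{1,2,3\},\\
0&\text{otherwise.}
\end{cases}
\]
By the description of the sections of the generators, $s_t|_{wZ_{t-1}}$ lies in the subgroup of type $\theta_t^w$.

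Delete the entries $0$ and $3$ from the sequence $(\theta_t^w)_{t\le n}$. Let $N_w$ be the number of maximal constant runs in what remains.

\begin{lemma}\label{L:runs}
Let $w\in Y_k$, $x\in\Sigma_{k+1}$ and $\ell=\ell_{k+1}$. Then $N_{wx}\le1+N_w/8$. Moreover, with probability at least $1-n^{-4}$,
\[
N_{wx}\le\frac{512}{\ell^2}N_w+32\log n+1 .
\]
\end{lemma}

\begin{proof}
Condition on the types of all steps and on the trajectory $(wZ_t)_{t\le n}$. This determines $\theta^w$. The letter $\xi_t$ moves only at times when $\theta_t^w\in\{1,2\}$. At such a time the prefix $wZ_t$ stays fixed whatever the value of the step. Hence the elements of $F$ which act on the letter at these times are conditionally independent and uniform.

Split these times into maximal consecutive groups of equal type. There are $N\le N_w$ groups. If $N=0$, the letter never moves and $N_{wx}\le1$, so assume $N\ge1$.

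Lift the $D_\ell$-component of $\xi_t$ from the cycle to $\Z$, whose edges are labeled alternately $r_1$ and $r_2$. During the $j$-th group the lifted position stays on one edge. Let $\eta_j$ be the midpoint of this edge. At the end of the group, the position is a uniform endpoint of the edge, and the next group uses the other edge at that endpoint. Thus $\eta_1,\dots,\eta_N$ is a simple random walk. At all times the lifted position is within $1/2$ of the current $\eta_j$.

Between two consecutive runs of $\theta^{wx}$, the letter passes from one of the four separated markers to another. Meanwhile $\eta$ moves by at least $\ell/3-1\ge\ell/4$. So there are at least $N_{wx}-1$ disjoint index intervals $(j,j']\subset(1,N]$ with $|\eta_{j'}-\eta_j|\ge\ell/4$. Each has length at least $\ell/4\ge8$, which proves the first claim.

Extend $\eta$ to an infinite simple random walk. Let $\varsigma_0=1$, and let $\varsigma_{i+1}$ be the first index after $\varsigma_i$ at which $\eta$ is at distance at least $\ell/8$ from $\eta_{\varsigma_i}$. Each of the intervals above contains some $\varsigma_i$ with $i\ge1$. Thus $N_{wx}>q$ implies $\varsigma_q\le N_w$.

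The increments $\varsigma_{i+1}-\varsigma_i$ are independent. By Kolmogorov's inequality, each exceeds $\ell^2/128$ with probability at least $1/2$. Take
\[
q=\lceil512N_w/\ell^2+32\log n\rceil .
\]
If $\varsigma_q\le N_w$, then at most $q/4$ of the first $q$ increments exceed $\ell^2/128$. By Hoeffding's inequality this has probability at most $e^{-q/8}\le n^{-4}$.
\end{proof}

\begin{lemma}\label{L:contract}
For large $n$, with probability at least $1-n^{-2}$, we have $N_w\le1$ for all $w\in Y_K$.
\end{lemma}

\begin{proof}
By \eqref{eq:scales}, there are at most $n^2$ words of length at most $k_n$. With probability at least $1-n^{-2}$, the second bound of Lemma~\ref{L:runs} holds for all of them. We have $N_\emptyset\le n$ and $512/\ell_j^2\le1/2$. On this event, for $w\in Y_{k_n}$,
\[
N_w\le\frac{512^{k_n}n}{T_{k_n}}+2(32\log n+1)\le64\log n+3 .
\]
Applying the first bound $\lceil\log\log n\rceil$ more times gives $N_w\le8/7+o(1)<2$ on $Y_K$.
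\end{proof}

\subsection{Upper bound for the speed}

\begin{proposition}\label{P:speed}
We have $L_n\le n^{\beta+o(1)}$.
\end{proposition}

\begin{proof}
We work on the event of Lemma~\ref{L:contract}. For each $w\in Y_K$ there is then a type $\theta(w)\in\{1,2,+,-\}$ with the following property. All the sections $Z_t|_w$, $t\le n$, lie in the group $E_{\theta(w)}$ generated by $A_{K+1,3}$ and the subgroup of type $\theta(w)$.

For $\theta=1,2$, the group $E_\theta$ is isomorphic to $F^2$, and $c(\gamma,\cdot)$ is constant for each $\gamma\in E_\theta$. For $\theta=\pm$, partition $\Omega_{K+1}$ into three sets: the set where $b_{K+1}^\pm(p_1,\dots,p_4)$ multiplies the last coordinate by $p_3$, the set where it multiplies by $p_4$, and the rest. Each of these sets is invariant under $E_\pm$. So an element $\gamma\in E_\pm$ is determined by the three values of $c(\gamma,\cdot)$ on them, together with the pair $(p_1,p_2)$ describing its action on the tree.

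In all cases $|E_\theta|\le|F|^5$, so the sections of $Z_n$ at $Y_K$ have length at most $|F|^5$. Lemma~\ref{L:sweep}(b) and \eqref{eq:scales} give
\[
|Z_n|\le n^{\beta+o(1)}.
\]

We turn to $x_n$. Divide each cylinder $w\Omega_{K+1}$ into three \emph{cells}, using the partition for the sign $-$ if $\theta(w)=-$, and the partition for the sign $+$ otherwise. Since $c(Z_t,w\xi)=c(Z_t|_w,\xi)$, the function
\[
x_n(\xi)=\sum_{t=1}^n\varepsilon_t\,\rho\,c(Z_{t-1},\xi)^{-1}
\]
is constant on cells. Its values lie in $\Z^8$ and have coordinate sum zero.

Fix in advance one point in each of the $6M_K$ possible cells. At each of these points, every coordinate of $x_t$ is a martingale with increments bounded by $1$. By Azuma's inequality, outside an event of probability at most $2n^{-2}$, all coordinates of $x_n$ are bounded by $\sqrt{8n\log n}$. We assume that this bound holds.

Next, every root-valued function which is constant on cells has the form $\pi(\gamma)v$ with
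\begin{equation}\label{eq:pattern}
|\gamma|\le2C_0^KM_K .
\end{equation}
Indeed, for $\gamma_w=a_{K+1,3}(q)\,b_{K+1}^\pm(e,e,q',q'')$ the function $c(\gamma_w,\cdot)$ takes the values $qq'$, $qq''$, $q$ on the three cells. These values can be chosen freely, and $F$ is transitive on roots. Lemma~\ref{L:sweep}(a) with $\lambda=2$ gives \eqref{eq:pattern}.

Finally, write $x_n=\sum_{j=1}^7x_{n,j}\,(e_j-e_8)$, where $x_{n,j}$ is the $j$-th coordinate. Expand the positive and negative parts of each $x_{n,j}$ in base two. This gives
\[
x_n=\sum_{i=0}^I2^ix^{(i)},\qquad 2^I\le\sqrt{8n\log n},
\]
where each $x^{(i)}$ is a sum of $14$ functions $\pm\one_E\,(e_j-e_8)$ with $E$ a union of cells. For any $l\notin\{j,8\}$,
\[
\one_E\,(e_j-e_8)=\bigl(\one_E\,(e_j-e_l)+\one_{E^c}\,(e_8-e_l)\bigr)-(e_8-e_l).
\]
This is a difference of two root-valued functions which are constant on cells. Lemma~\ref{L:binary} with $q=28$, together with \eqref{eq:pattern} and \eqref{eq:scales}, yields
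\[
|(x_n,e)|\le C\sqrt{n\log n}+C\,C_0^KM_K\log n\le n^{\beta+o(1)} .
\]
The last step uses $\beta\ge1/2$.

We have shown that $|X_n|\le n^{\beta+o(1)}$ with probability at least $1-3n^{-2}$. Since $|X_n|\le n$ always, the proposition follows.
\end{proof}

\subsection{Decorrelation}

For $w\in Y_k$, the process $wZ_t$ is a Markov chain on $Y_k$ with a symmetric transition matrix. We view it as the random walk on the network whose conductances are the transition probabilities. We use Thomson's principle, the triangle inequality for effective resistance and the commute time identity; see \cite[Chapter 2]{LyP}.

\begin{lemma}\label{L:hitting}
From any starting point, the expected time for this chain to hit a given word of $Y_k$ is at most $C^kT_k$.
\end{lemma}

\begin{proof}
Let $R_k$ be the largest effective resistance between two points of $Y_k$. The total weight of the network is $M_k$, so hitting times have mean at most $M_kR_k$. As $M_k\le C^kT_k^\beta$, it suffices to prove $R_k\le C^kT_k^{1-\beta}$.

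Let $\mathcal G_k$ be the Cayley graph of $\Sigma_k$ with respect to $r_1,r_2,r_1',r_2'$ and the generator of $\Z/2$, with unit conductances. Let $\varrho_k$ be its largest effective resistance. This graph is the Cartesian product of an edge and two cycles, of lengths $2\ell$ and $2m$, where $\ell=\ell_k$ and $m=m_k$. By Fourier expansion on the product of the two cycles,
\[
\varrho_k\le2+\frac{C}{\ell m}\sum_{\substack{|i|\le\ell,\ |j|\le m\\(i,j)\ne(0,0)}}\frac1{(i/\ell)^2+(j/m)^2}
\le C\Bigl(\frac\ell m+\frac m\ell+\log m\Bigr)\le C\ell_k^{2-2\beta}.
\]
The last inequality uses $\beta<1$.

In $Y_1$, each edge of $\mathcal G_1$ has conductance at least $\frac16\cdot\frac18=\frac1{48}$. Hence $R_1\le48\varrho_1$.

For $k\ge2$, the network $Y_k$ contains disjoint copies $Y_{k-1}\times\{x\}$ of the network $Y_{k-1}$, indexed by $x\in\Sigma_k$. Put
\[
o_i=y_{1,+}\cdots y_{k-2,+}\,y_{k-1,i}\in Y_{k-1},\qquad i=1,2 .
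\]
Steps of type $+$ join $(o_i,x)$ to $(o_i,xu)$ with conductance at least $1/48$, for each $u\in\Delta_{k,i}\setminus\{e\}$.

Take a unit flow from $x$ to $x'$ in $\mathcal G_k$ with energy at most $\varrho_k$. Place its values on the edges labeled $r_2$ or $r_2'$ on the corresponding edges at $o_2$. Place its other values on the corresponding edges at $o_1$. Let $f_z$ be the net flow leaving $z\in\Sigma_k$ along its two edges labeled $r_2,r_2'$. By the Cauchy--Schwarz inequality, $\sum_zf_z^2\le4\varrho_k$. Inside the copy indexed by $z$, send the amount $f_z$ from $o_1$ to $o_2$ with energy at most $f_z^2R_{k-1}$.

The result is a unit flow from $(o_1,x)$ to $(o_1,x')$ with energy at most $(48+4R_{k-1})\varrho_k$. By the triangle inequality,
\[
R_k\le2R_{k-1}+(48+4R_{k-1})\varrho_k .
\]
Thus $R_k+1\le C\ell_k^{2-2\beta}(R_{k-1}+1)$, and the lemma follows by induction.
\end{proof}

\begin{proposition}\label{P:Q}
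We have $Q_n\le n^{1-\beta+o(1)}$.
\end{proposition}

\begin{proof}
Put $\phi_t(\xi)=\langle\rho\,c(Z_t,\xi),\rho\rangle\in[-1,1]$. Then
\[
\E\langle\pi(Z_t)v,v\rangle^2=\iint\E\bigl[\phi_t(\xi)\phi_t(\xi')\bigr]\,d\nu(\xi)\,d\nu(\xi').
\]
Suppose that $\xi$ and $\xi'$ first differ at the $k$-th letter. The same is then true of $\xi Z_t$ and $\xi'Z_t$ for every $t$.

Let $\zeta$ be the first time $t$ such that step $t$ has type $+$ and $\xi Z_{t-1}$ begins with
\[
y_{1,+}\cdots y_{k,+}\,y_{k+1,3}.
\]
At each visit to this word, the next step has type $+$ with probability $1/6$. Lemma~\ref{L:hitting} therefore gives $\E\zeta\le C^kT_{k+1}$.

Write step $\zeta$ as $b_1^+(p_1,p_2,p_3,p_4)$. The sequence $\xi Z_{\zeta-1}$ first differs from $y_{1,+}y_{2,+}\cdots$ at the index $k+1$. So this step multiplies $c(\cdot,\xi)$ by one of $p_3,p_4$; call that component $p$. The sequence $\xi'Z_{\zeta-1}$ first differs from $y_{1,+}y_{2,+}\cdots$ at the index $k$, which has the opposite parity. So the step multiplies $c(\cdot,\xi')$ by the other component or by $e$.

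The third and fourth components of the steps have no effect on the motion in the tree, and hence none on $\zeta$. Conditionally on all the other random choices, $p$ is therefore uniform in $F$. For $t\ge\zeta$, the value $\phi_t(\xi')$ does not depend on $p$, while $c(Z_t,\xi)=c'pc''$ with $c',c''$ not depending on $p$. The average of $\rho\,c'p$ over $p\in F$ is zero. It follows that
\[
\E\bigl[\phi_t(\xi)\phi_t(\xi')\bigr]\le\Pp(\zeta>t).
\]

The pairs which first differ at the $k$-th letter have measure at most $1/M_{k-1}$, and the diagonal has measure zero. Summing over $t<n$ gives
\[
Q_n\le\sum_{k\ge1}\frac{\min(n,C^kT_{k+1})}{M_{k-1}} .
\]
For $k\le k_n$, the $k$-th term is at most $C^k\ell_k^2\ell_{k+1}^2T_{k-1}^{1-\beta}\le n^{1-\beta+o(1)}$, and there are $O(\log n)$ such terms. The remaining terms have sum at most $2n/M_{k_n}=n^{1-\beta+o(1)}$.
\end{proof}

We can now conclude.

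\begin{proof}[Proof of Theorem~\ref{T:tree}]
Lemma~\ref{L:test} and Proposition~\ref{P:Q} give the first inequality below. Proposition~\ref{P:known} gives the next two, and Proposition~\ref{P:speed} gives the last:
\[
n^{\beta-o(1)}\le n\,\TV_n^2\le CH_n\le C'L_n\le n^{\beta+o(1)} .
\]
All the quantities in this chain are therefore $n^{\beta+o(1)}$.
\end{proof}

\section{Consequences}\label{S:cons}

\subsection{Joint exponents}

We use the following result of Brieussel and Zheng \cite{BZ}, which completed earlier work of Amir \cite{Am}. If $1/2\le\theta\le\beta\le(1+\theta)/2\le1$, then there is a finitely generated group with a symmetric, finitely supported, generating measure such that $H_n=n^{\theta+o(1)}$ and $L_n=n^{\beta+o(1)}$.

That measure can be taken admissible. Indeed, averaging it with $\delta_e$ replaces $n$ by a binomial time of mean $n/2$. This changes neither exponent, since the binomial time has entropy at most $\log(n+1)$.

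\begin{theorem}\label{T:joint}
Let $1/2\le\beta<1$ and $(1-\beta)/2\le\kappa\le\min(1-\beta,1/4)$. There is a group with an admissible measure whose speed exponent is $\beta$ and whose profile exponent is $\kappa$.

In particular, for $3/4\le\beta<1$, the profile exponents compatible with speed exponent $\beta$ form exactly the interval $[(1-\beta)/2,\,1-\beta]$.
\end{theorem}

\begin{proof}
Put $\theta=1-2\kappa$. Then $1/2\le\theta\le\beta\le(1+\theta)/2$. Let $(G_1,\mu_1)$ be given by Theorem~\ref{T:tree} with parameter $\theta$. Let $(G_2,\mu_2)$ be admissible, with entropy exponent $\theta$ and speed exponent $\beta$. As in \cite{Am}, we pass to the direct product, with the measure $\mu_1\otimes\mu_2$.

The word length on the product is the maximum of the two word lengths, so the speed exponent is $\beta$. Entropies add, so $H_n=n^{\theta+o(1)}$, and \eqref{eq:chain} gives $\TV_n\le n^{-\kappa+o(1)}$. Projection to $G_1$ does not increase total variation distances, which gives the matching lower bound. The last statement follows from \eqref{eq:window}.
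\end{proof}

\subsection{Almost invariance}

The next corollary identifies, up to a factor $n^{o(1)}$, the scale that Erschler \cite{Er} calls the radius of individual almost invariance. It is the square root of $n/L_n$.

\begin{corollary}\label{C:radius}
Let $(G,\mu)$ be the walk constructed in Section~\ref{S:tree}, and let $\epsilon>0$. As $n\to\infty$,
\[
\max_{|g|\le n^{(1-\beta)/2-\epsilon}}\|g\mu^n-\mu^n\|_{\TV}\to0,
\qquad
\max_{|g|\le n^{(1-\beta)/2+\epsilon}}\|g\mu^n-\mu^n\|_{\TV}\to1 .
\]
\end{corollary}

\begin{proof}
The first limit follows from \eqref{eq:tele} and Theorem~\ref{T:tree}. For the second, take $g=\tau^j$ with $j=\lfloor n^{(1-\beta)/2+\epsilon}\rfloor$, and apply Lemma~\ref{L:test} and Proposition~\ref{P:Q}.
\end{proof}

\subsection{Property $H_{\rm FD}$}

A group has property $H_{\rm FD}$ \cite{Sh} if every unitary representation with nonzero reduced first cohomology has a nonzero finite-dimensional subrepresentation. Erschler \cite{Er} asked whether $L_n\le C\sqrt n$ implies this property. We do not answer that question, but we show that one extra logarithm is too much, even for solvable groups.

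\begin{corollary}\label{C:HFD}
The solvable group of Theorem~\ref{T:solvable}, whose speed is $O(\sqrt n\log n)$, does not have property $H_{\rm FD}$.
\end{corollary}

\begin{proof}
View the complexification of $\pi$ as a representation of $G$. The map $\psi(x,\gamma)=x$ is a nonzero cocycle, and $\sum_s\mu(s)\psi(s)=0$. Since $\psi(s^{-1})=-\pi(s)^{-1}\psi(s)$, for every $f$ we have
\[
\sum_s\mu(s)\langle\psi(s),f-\pi(s)f\rangle=2\Bigl\langle\sum_s\mu(s)\psi(s),f\Bigr\rangle=0 .
\]
So $\psi$ is not a limit of coboundaries.

An invariant subspace of $L^2(\T)$ is stable under multiplication by every $\sigma_\omega$. It is therefore stable under multiplication by the indicator of any arc with endpoints in $\Z\alpha$. If it contains a nonzero function, then it contains arbitrarily many nonzero functions with disjoint supports. Hence it is infinite-dimensional.
\end{proof}

\subsection{The remaining exponents}

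The upper bounds for $\TV_n$ in this paper come from the entropy, which in our groups is at least of order $\sqrt n$ up to a factor $n^{o(1)}$. They cannot give a profile exponent above $1/4$. The following part of the window \eqref{eq:window} is thus not covered.

\begin{question}\label{Q}
Does every pair with $1/4<\kappa\le1/2$ and $1/2\le\beta\le1-\kappa$ occur? Does the exactly diffusive bound $L_n\le C\sqrt n$ imply $\TV_n\le Cn^{-1/2}$?
\end{question}

\end{document}
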